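# How Many Fourier Modes Stay Gaussian: Sharp Failure Thresholds for Independent Models in $\phi^4$ Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Models of interacting fields often treat Fourier modes as independent Gaussians. We determine the error of this approximation for lattice $\phi^4$ theory, in every dimension and throughout the symmetric phase. For an arbitrary set of modes on $N$ sites, the Kullback–Leibler divergence equals $1/48$ times a weighted count of momentum-conserving quadruples, up to a controlled remainder. This gives three regimes. Any $o(N^{2/3})$ modes are asymptotically independent Gaussians in total variation. Between $N^{2/3}$ and $N^{3/4}$ modes, the model fails on low-frequency bands and succeeds on random sets. Beyond $N^{3/4}$, it fails on every set of low frequencies. We find the exact transition profile and show that arbitrary single-mode marginals cannot repair the failure. In one and two dimensions, a single quartic correction is accurate on bands of $o(N^{4/5})$ modes.

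## 1 Introduction

A free lattice field has independent Gaussian Fourier modes. Interactions destroy this structure, although each mode still looks Gaussian on a large lattice. It is therefore natural to ask how many modes can be modeled jointly before the dependence becomes visible.

Bhat, Ide and Zhao [1] studied this failure numerically for the one-dimensional $\phi^4$ chain. They attributed it to fourth-order dependence and described three empirical regimes using a coupling metric. Jejjala and Robinson [2] proved that no invertible linear change of basis makes the amplitudes exactly independent. Neither work determines the distance to the Gaussian model or the number of modes at which it becomes large.

Joint normality of a fixed number of Fourier coefficients is classical [3, 4], and [5] gives an information-theoretic limit theorem for FKG systems. For sums of independent variables, the entropic expansion with coefficient $1/48$ is known in fixed dimension [6], and high-dimensional upper bounds appear in [7, 8]. These results do not cover a growing set of modes of a dependent field. Our proof uses Fathi's higher-order Stein kernels [9], which we construct locally by iterating the Helffer–Sjöstrand covariance formula [10]. The transition profile is analogous to the one found for Wishart matrices in [11].

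Our contributions are: (1) a non-asymptotic expansion of the divergence for every set of modes; (2) sharp thresholds and the total variation profile between the regimes; (3) a proof that dependence causes the failure, together with a nonlinear model that postpones it; (4) the large-volume behavior of the coupling metric of [1], which turns out to decay. Proofs are in the appendices.

## 2 Problem setup

**Field Distribution.** Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and $N=L^d$. For $\lambda>0$ and $m^2\in\mathbb R$, the field has law $\mu\propto e^{-S}$, where
$$S[\phi]=\sum_{x\in\Lambda}\Big[\tfrac12\sum_{i=1}^d(\phi_{x+e_i}-\phi_x)^2+\tfrac12m^2\phi_x^2+\lambda\phi_x^4\Big].$$
Write $G(x,y)=\mathbb E\phi_x\phi_y$. Our only assumption is that the theory is in the symmetric phase:
$$\sup_L\chi<\infty,\qquad \chi=\sum_xG(0,x).$$
This holds for every $\lambda$ when $m^2>0$. It also holds for all parameters when $d=1$, by the spectral gap of the transfer operator.

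Bauerschmidt and Dagallier [12, Section 3] proved that bounded $\chi$ implies a log-Sobolev inequality uniformly in $L$. We use its consequence
$$\operatorname{Var}_\mu F\le C\,\mathbb E|\nabla F|^2. \tag{1}$$
Positive constants $c,C$ may depend on $d,\lambda,m^2$ and on orders of derivatives, moments and weights. They never depend on $L$ or on the chosen modes.

**Observables.** For $k\in(2\pi/L)\Lambda$, put $\tilde\phi_k=N^{-1/2}\sum_xe^{-ik\cdot x}\phi_x$ and $P(k)=\mathbb E|\tilde\phi_k|^2$. Let $U(x_1,\dots,x_4)$ be the fourth cumulant of the field. For $k_1+\dots+k_4=0$, define the normalized vertex
$$\Gamma(k_1,\dots,k_4)=\prod_{i=1}^4P(k_i)^{-1/2}\sum_{x_2,x_3,x_4}U(0,x_2,x_3,x_4)\cos\Big(\sum_{i=2}^4k_i\cdot x_i\Big).$$
The number $g=\Gamma(0,0,0,0)$ is $N$ times the excess kurtosis of the zero mode.

**Retained Modes.** Let $K=-K$ be a nonempty set of momenta. Put $M=|K|$ and $\delta=M/N$. Let $V\subset\mathbb R^\Lambda$ be the space of fields with Fourier support in $K$, and let $\Pi$ be the orthogonal projection onto $V$. The standardized retained field is
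$$Y=G^{-1/2}\Pi\phi .$$
We write $\nu$ for its law and $\gamma$ for the standard Gaussian measure on $V$.

## 3 Models and baselines

**Gaussian Models.** The covariance $G$ is diagonal in the Fourier basis. With exact parameters, the Fourier, PCA and full-Gaussian baselines of [1] are therefore all $\mathcal N(0,G)$. This law minimizes the divergence from $\mu$ among Gaussians, and it predicts $Y\sim\gamma$.

**Independent Non-Gaussian Models.** These assign an arbitrary law to each class $\{k,-k\}$ and make distinct classes independent.

**Quartic Model.** For $y\in V$, let
$$q(y)\propto\exp\Big(-\frac12\sum_xy_x^2+\frac g{24}\sum_x(y_x^4-6\delta y_x^2)\Big).$$
This adds one parameter to the Gaussian model. We will show that $g<0$, so $q$ is normalizable.

## 4 Diagnostic design

**Joint Divergence.** We measure error by $\mathcal D(K)=D_{\rm KL}(\nu\|\gamma)$ and $\mathrm{TV}(K)=\sup_A|\nu(A)-\gamma(A)|$.

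**Quadruple Count.** The additive energy of $K$ is
$$Q(K)=\#\{(k_1,\dots,k_4)\in K^4:k_1+\dots+k_4=0\}.$$
It satisfies $M^4/N\le Q(K)\le M^3$, the lower bound by Cauchy–Schwarz.

Let $\kappa\in V^{\otimes4}$ be the fourth cumulant tensor of $Y$. All tensor norms are Hilbert–Schmidt norms. Translation and reflection invariance give
$$|\kappa|^2=\frac1{N^2}\sum_{\substack{k_1,\dots,k_4\in K\\k_1+\dots+k_4=0}}\Gamma(k_1,\dots,k_4)^2. \tag{2}$$
Our remainder is expressed through
$$\eta=\delta\sqrt{Q(K)}/N,\qquad\text{which satisfies}\quad \eta^2\le M^5/N^4 .$$

**Hermite Tensors.** On $V$, set $H_0=1$ and $H_{j+1}=y\otimes H_j-DH_j$. For a symmetric tensor $A$, the expression $A:H_j$ denotes contraction in $j$ slots.

**Coupling Metric.** Let $\Sigma$ be the covariance matrix of the energies $E_k=|\tilde\phi_k|^2$, with one momentum from each class $\{k,-k\}$. The metric of [1] is $\mathcal C=|\Sigma-\operatorname{diag}\Sigma|/|\Sigma|$.

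## 5 Results

**Gaussianity Analysis.** The main theorem holds at every lattice size and for every set of modes.

**Theorem 1.** *For all $L$ and $K$:*

*(a)* $\big\|\nabla\log\frac{d\nu}{d\gamma}-\frac16\,\kappa:H_3\big\|_{L^2(\nu)}\le C\eta$.

*(b)* $\big|\mathcal D(K)-\frac1{48}|\kappa|^2\big|\le C\eta\,(|\kappa|+\eta)$.

*(c)* $c|\kappa|^2\le\mathcal D(K)\le C\,Q(K)/N^2$.

*(d) We have $-C\le g\le-c$. There is $\rho>0$, independent of $L$, such that the ball $B=\{k:|k|\le\rho\}$ satisfies $|\kappa|^2\ge c\,Q(K\cap B)/N^2$.*

In particular, $\mathcal D(K)\asymp Q(K)/N^2$ for all $K\subset B$. The divergence also determines the total variation distance. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *For all $L$ and $K$, we have $1-\mathrm{TV}(K)\le C/|\kappa|^2$. Along any sequence with $\eta\to0$, and so whenever $M=o(N^{4/5})$,*
$$\mathrm{TV}(K)=2\Phi\big(\sqrt{\mathcal D(K)/2}\big)-1+o(1).$$

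**Regime-Dependent Behavior.** A *band* is a set $\{2\pi j/L:|j|_\infty\le r\}$. A *random set* keeps each class $\{k,-k\}$ independently with probability $p$.

**Corollary 3.** *Let $N\to\infty$. For $K\subset B$, we have $\mathrm{TV}(K)\to0$ if and only if $Q(K)/N^2\to0$, and $\mathrm{TV}(K)\to1$ if and only if $Q(K)/N^2\to\infty$. Moreover:*

*(i) If $M=o(N^{2/3})$, then $\mathcal D(K)\to0$ and $\mathrm{TV}(K)\to0$ for every choice of $K$.*

*(ii) For a band with $1\ll M\ll N$,*
$$\mathcal D(K)=(1+o(1))\Big(\frac23\Big)^d\frac{g^2M^3}{48N^2}.$$
*Bands with $M\gg N^{2/3}$ have $\mathrm{TV}(K)\to1$. Random sets with $1\ll pN\ll N^{3/4}$ have $\mathrm{TV}(K)\to0$ in probability.*

*(iii) If $|K\cap B|\gg N^{3/4}$, then $\mathrm{TV}(K)\to1$. This holds in probability for random sets with $pN\gg N^{3/4}$.*

Both exponents are therefore sharp at every coupling in the symmetric phase. For bands, the kurtosis of a single mode determines the whole transition curve.

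**Dependence Versus Marginals.** Fitting the marginals exactly removes almost none of the error.

**Corollary 4.** *Each class satisfies $\mathcal D(\{k,-k\})\le C/N^2$. The best independent non-Gaussian model on $K$ has divergence $\mathcal D(K)-O(M/N^2)$. For the whole field, the Gaussian model has divergence of order $N$, and optimal marginals reduce it by only $O(1/N)$.*

Adding one quartic term does extend the range of validity.

**Proposition 5.** *For a band with $\delta$ below a fixed positive constant,*
$$D_{\rm KL}(\nu\|q)\le C(\delta^2+\delta^{4/d})M^3/N^2 .$$
*For $d\le2$, the quartic model is thus asymptotically exact when $M=o(N^{4/5})$.*

**The Coupling Metric.** In [1], the measured $\mathcal C$ increases between $N=32$ and $N=128$. This cannot be its large-volume behavior under $\mu$.

**Proposition 6.** *For large $N$, we have $\mathcal C\asymp N^{-1/2}$. If $\hat\Sigma$ is the unbiased sample covariance from $n\ge2$ independent fields, then*
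$$\frac{\mathbb E|\hat\Sigma-\operatorname{diag}\hat\Sigma|^2}{\mathbb E|\hat\Sigma|^2}\asymp\frac1N+\frac N{N+n}.$$

The second term is sampling noise. It dominates when $N\gg\sqrt n$, and it increases with $N$. Meanwhile the true metric tends to zero even though the divergence of the whole field grows linearly. The reason is that $\mathcal C$ sees only the $O(N^2)$ paired quadruples $(k,-k,l,-l)$, whereas (2) sums over all $N^3$.

## 6 Limitations

**Physical Setup.** The constants are not uniform as the critical point is approached. The critical and broken phases are not covered.

**Diagnostic and Model Scope.** We prove that the vertex is nonzero only near zero momentum. For general $K$, the leading term is the weighted count (2), which we do not claim is comparable to $Q(K)/N^2$. The exponent $4/5$ is proved sufficient, not optimal. We have not reanalyzed the data of [1], so Proposition 6 supplies a possible explanation of the observed growth without establishing its cause.

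## 7 Conclusion

The error of the independent Gaussian model is governed by momentum-conserving quadruples of retained modes. It becomes visible at $N^{2/3}$ modes for a band and at $N^{3/4}$ for a random set. Better marginals leave these thresholds unchanged, while modeling the quartic vertex moves the band threshold to a larger power of $N$.

## Appendix A: Integration by parts

Functions of the field below are smooth, with all derivatives in every $L^p$. They may take values in a finite-dimensional Hilbert space, on which the constants do not depend. We write $|x|$ for the graph distance to $0$ and $\partial_x=\partial/\partial\phi_x$.

**Lemma 7.** *We have $\mathbb E[\phi_x^4F^2]\le C\,\mathbb E[F^2+|\nabla F|^2]$. Every moment of $\phi_x$ is bounded, and $c\le P(k)\le C$.*

*Proof.* Put $\omega_y=e^{-|x-y|}$. Integration by parts gives
$$\sum_y\omega_y\mathbb E[\phi_y(\partial_yS)F^2]=\sum_y\omega_y\mathbb E[F^2+2\phi_yF\partial_yF].$$
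Neighboring weights are comparable, so the left side is at least $\sum_y\omega_y\mathbb E[(4\lambda\phi_y^4-C\phi_y^2)F^2]$. On the right, use $2\phi_yF\partial_yF\le\phi_y^2F^2+(\partial_yF)^2$. Absorbing the quadratic terms into the quartic one proves the first claim. Taking $F=\phi_x^j$ bounds the moments inductively.

The upper bound on $P$ follows from (1). For a unit vector $a$, we have $\mathbb E[(a\cdot\phi)(a\cdot\nabla S)]=1$ and $\mathbb E(a\cdot\nabla S)^2=\mathbb E[a\cdot(\nabla^2S)a]\le C$. Cauchy–Schwarz gives the lower bound. ∎

Let $\zeta\sim\gamma$ be independent of $\phi$. For $t\ge0$, set
$$\alpha=e^{-t},\qquad\beta=\sqrt{1-\alpha^2},\qquad Y_t=\alpha Y+\beta\zeta .$$
The vector $Y_t$ has an even law and identity covariance. It is a uniformly bounded linear function of $(\phi,\zeta)$, and (1) holds on this product space. We write $\nabla$ for the gradient in $(\phi,\zeta)$ and $D$ for derivatives on $V$. Put $\|F\|_{n,p}=\sum_{j\le n}\|\nabla^jF\|_{L^p}$. All bounds below are uniform in $t$.

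**Lemma 8.** *If $j\le3$ and $A$ is symmetric in the contracted slots, then $\|A:H_j(Y_t)\|_{n,4}\le C|A|$.*

*Proof.* For centered $F$, applying (1) to $F$ and to $|F|^2$ gives
$$\mathbb E|F|^4\le C\,\mathbb E[|F|^2|\nabla F|^2]+C(\mathbb E|\nabla F|^2)^2 .$$
Hence $\|F\|_4\le C\|\nabla F\|_4$. The tensors $H_1(Y_t),H_2(Y_t),H_3(Y_t)$ are centered, and $D(A:H_j)=jA:H_{j-1}$. Induct on $j$. ∎

The next lemma is modeled on the continuity of the divergence in Malliavin calculus.

**Lemma 9.** *For a random tensor $T(\phi,\zeta)$ and a smooth compactly supported $f$ on $V$, possibly vector-valued,*
$$|\mathbb E\langle T,D^rf(Y_t)\rangle|\le C\|T\|_{r,2}\,\|f(Y_t)\|_2 .$$

*Proof.* Let $\nabla^*$ be the adjoint of $\nabla$, and let $\mathsf H$ be the Hessian of $S+|\zeta|^2/2$. For a vector field $Z$, integration by parts gives
$$\mathbb E|\nabla^*Z|^2=\mathbb E\langle Z,\mathsf HZ\rangle+\mathbb E\sum_{i,j}\langle\partial_iZ_j,\partial_jZ_i\rangle,\qquad \nabla\nabla^*Z=\nabla^*\nabla Z+\mathsf HZ .$$
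The matrix $\mathsf H$ is a bounded constant matrix plus $12\lambda\operatorname{diag}(\phi_x^2)$. Apply Lemma 7 to the derivatives of each $Z_x$ and sum over $x$. This gives $\|\mathsf HZ\|_{n,2}\le C\|Z\|_{n+1,2}$. The two identities then yield, by induction on $n$,
$$\|\nabla^*Z\|_{n,2}\le C\|Z\|_{n+1,2}.$$

The map $Wa=(\alpha G^{1/2}a,\beta a)$, for $a\in V$, is a bounded right inverse of $(\phi,\zeta)\mapsto Y_t$. Therefore
$$\mathbb E\langle T,D^rf(Y_t)\rangle=\mathbb E\langle W^{\otimes r}T,\nabla^r[f(Y_t)]\rangle=\mathbb E\langle(\nabla^*)^rW^{\otimes r}T,f(Y_t)\rangle .$$
Apply Cauchy–Schwarz. ∎

## Appendix B: Local Stein kernels

Let $X_t$ solve $dX_t=-\nabla S(X_t)\,dt+\sqrt2\,d\mathsf B_t$. For a function $a$, put $a_t(\phi)=\mathbb E[a(X_t)\mid X_0=\phi]$ and
$$\psi_a=\int_0^\infty(a_t-\mathbb Ea)\,dt .$$
The covariance formula is
$$\operatorname{Cov}(a,F)=\sum_y\mathbb E[(\partial_y\psi_a)\,\partial_yF]. \tag{3}$$

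For a tuple $\mathbf x=(x_1,\dots,x_j)$, write $\partial_{\mathbf x}=\partial_{x_1}\cdots\partial_{x_j}$ and $\langle\mathbf x\rangle=1+\max_i|x_i|$, with value $1$ for the empty tuple. Define
$$[a]_{n,p,s}=\max_{j\le n}\ \max_{\mathbf x\in\Lambda^j}\ \langle\mathbf x\rangle^s\|\partial_{\mathbf x}a\|_p .$$

**Lemma 10.** *For all $n,p,s$, there are $p',s'$, independent of $L$, such that $[\psi_a]_{n,p,s}\le C[a]_{n,p',s'}$.*

*Proof.* At fixed $L$, the drift is polynomial with a one-sided Lipschitz bound. The flow is therefore smooth in its initial condition, and differentiation under expectations and the Bismut–Elworthy–Li formula are valid [13, Chapter 1]. We prove the estimates for test functions and extend them by density. Norms of random quantities are taken with $X_0\sim\mu$. We may assume $\mathbb Ea=0$.

*Step 1: spatial decay.* Let $J_{t',t}$ be the propagator of the linearized equation, whose matrix is $\Delta-m^2-12\lambda\operatorname{diag}(X_t^2)$. By the Feynman–Kac formula, $0\le J_{t',t}\le e^{(t-t')(\Delta+|m^2|)}$ entrywise. With $b=|m^2|+2d(e-1)$, this gives
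$$\sum_x e^{|x-y|}\,\|J_{t',t}(y,x)\|_\infty\le e^{b(t-t')} .$$
We claim that, for $n\ge1$,
$$\sum_{\mathbf x\in\Lambda^n}e^{\max_i|x_i-y|}\,\|\partial_{\mathbf x}X_t(y)\|_p\le Ce^{nbt}. \tag{4}$$
The case $n=1$ is the preceding bound. For $n\ge2$, Duhamel's formula reads
$$\partial_{\mathbf x}X_t(y)=-\int_0^t\sum_{y'}J_{t',t}(y,y')\sum_\pi\theta_\pi\prod_{I\in\pi}\partial_{\mathbf x_I}X_{t'}(y')\,dt' .$$
Here $\pi$ runs over partitions of $\{1,\dots,n\}$ into two or three blocks. The factor $\theta_\pi$ is $24\lambda X_{t'}(y')$ for two blocks and $24\lambda$ for three. Stationarity, Lemma 7, Hölder's inequality and induction bound the left side of (4) by $C\int_0^te^{b(t-t')}e^{nbt'}dt'$. This proves the claim.

The chain rule expresses $\partial_{\mathbf x}[a(X_t)]$ as a sum of terms $\partial_{\mathbf y}a(X_t)\prod_I\partial_{\mathbf x_I}X_t(y_I)$. Use (4), and take $s'=s+nd+1$ so that the sum over $\mathbf y$ converges uniformly in $L$. We obtain
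$$[a_t]_{n,p,s}\le Ce^{nbt}[a]_{n,p',s'}. \tag{5}$$
The growth rate $nb$ does not depend on $s$.

*Step 2: temporal decay.* The Bismut–Elworthy–Li formula states that
$$\partial_xa_1=2^{-1/2}\,\mathbb E\Big[a(X_1)\int_0^1\langle\partial_xX_t,d\mathsf B_t\rangle\ \Big|\ X_0\Big].$$
Differentiate it up to $n-1$ more times. By (4), $\sum_y\|\partial_{\mathbf x}X_t(y)\|_p\le C$ for $t\le1$ and nonempty $\mathbf x$. The Hölder and Burkholder–Davis–Gundy inequalities then give
$$[a_1]_{n,p,0}\le C[a]_{n-1,p',0}.$$
Iterating gives $[a_t]_{n,p,0}\le C\|a_{t-n}\|_{p'}$ for $t\ge n$, with a larger $p'$.

By (1), $a_t$ decays exponentially in $L^2$. Interpolation with the contraction in $L^{2p'}$ gives exponential decay in $L^{p'}$. Using (5) for $t\le n$ and enlarging $p',s'$, we obtain
$$[a_t]_{n,p,0}\le Ce^{-ct}[a]_{n,p',s'}\qquad(t\ge0). \tag{6}$$

*Step 3: interpolation.* Choose $\theta\in(0,1)$ with $\theta nb<(1-\theta)c$. For each derivative of $a_t$, take the geometric mean of (5), used with exponent $s/\theta$, and (6), with weights $\theta$ and $1-\theta$. This shows that $[a_t]_{n,p,s}$ decays exponentially in $t$. Integrate over $t$. ∎

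Set $R_ya=\partial_y\psi_a$. For $\mathbf z\in\Lambda^j$, define
$$\tau_x^{\mathbf z}=R_{x+z_j}\cdots R_{x+z_1}\phi_x .$$
Since $[R_ya]_{n,p,s}\le\langle y\rangle^{-s}[\psi_a]_{n+1,p,2s}$, we can iterate Lemma 10. Together with translation covariance, this gives
$$\|\tau_x^{\mathbf z}\|_{n,p}=\|\tau_0^{\mathbf z}\|_{n,p},\qquad\sum_{\mathbf z\in\Lambda^j}\langle\mathbf z\rangle^s\|\tau_0^{\mathbf z}\|_{n,p}\le C. \tag{7}$$

Each $R_y$ reverses parity under $\phi\mapsto-\phi$, so $\mathbb E\tau_x^{\mathbf z}=0$ for even $j$. Taking $F=\phi_{x+z}$ in (3) gives $\mathbb E\tau_x^z=G(x,x+z)$. Write $x+\mathbf z=(x+z_1,\dots,x+z_j)$. Repeated use of (3) yields
$$\mathbb E[\phi_xF]-\sum_yG(x,y)\,\mathbb E\partial_yF=\sum_{\mathbf z\in\Lambda^3}\mathbb E[\tau_x^{\mathbf z}\,\partial_{x+\mathbf z}F] \tag{8}$$
$$=\frac16\sum_{\mathbf y\in\Lambda^3}U(x,\mathbf y)\,\mathbb E\partial_{\mathbf y}F+\sum_{\mathbf z\in\Lambda^5}\mathbb E[\tau_x^{\mathbf z}\,\partial_{x+\mathbf z}F]. \tag{9}$$
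To identify the coefficient in (9), insert $F=\phi_{y_1}\phi_{y_2}\phi_{y_3}$ into (8). It follows that $U(x,x+\mathbf z)$ is the sum of $\mathbb E\tau_x^{\mathbf z'}$ over the six permutations $\mathbf z'$ of $\mathbf z$.

Consequently, (7) implies
$$\sum_z\langle z\rangle^2|G(0,z)|+\sum_{\mathbf z\in\Lambda^3}\langle\mathbf z\rangle^2|U(0,\mathbf z)|\le C. \tag{10}$$

**Lemma 11.** *We have $|\Gamma|\le C$, $\ |\Gamma(k_1,\dots,k_4)-g|\le C\max_i|k_i|^2$, and $g\le-c$.*

*Proof.* The first two claims follow from (10), the bound $P\ge c$, and $1-\cos u\le u^2/2$.

The Lebowitz inequality, valid for ferromagnetic $\phi^4$ measures in zero field [14, 15], states that $U\le0$. Hence $|g|\chi^2=\sum_{\mathbf z}|U(0,\mathbf z)|$ and $g\le0$.

Put $\sigma^2=\mathbb E\phi_0^2$ and $h=\phi_0^3-3\sigma^2\phi_0$. Then $\mathbb E[\phi_yh]=U(y,0,0,0)$ and $\mathbb E[h\,\partial_0S]=\mathbb E\partial_0h=0$. Since
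$$\partial_0S=4\lambda h+12\lambda\sigma^2\phi_0+((-\Delta+m^2)\phi)_0,$$
we obtain $\mathbb Eh^2\le C|g|$. On the other hand,
$$6=\mathbb E\partial_0^3h=\mathbb E[h\,(\partial_0^*)^31]\le C\|h\|_2,$$
because $(\partial_0^*)^31$ is a fixed polynomial in $\phi_0$ and its neighbors. Thus $|g|\ge c$. ∎

## Appendix C: Proof of Theorem 1

Let $u_x=G^{-1/2}\Pi\mathbf 1_x$, so that $Y=\sum_x\phi_xu_x$. By Lemma 7,
$$|u_x|^2\le C\delta,\qquad\sum_xu_x\otimes u_x\le CI_V,\qquad\sum_{x,y}G(x,y)\,u_x\otimes u_y=I_V .$$
Let $r_n$ be the largest number of ways to write a given momentum as an ordered sum of $n$ elements of $K$.

**Lemma 12.** *For $n\ge1$, any shifts $z_1,\dots,z_n$, and Hilbert-space vectors $a_x$,*
$$\Big|\sum_xa_x\otimes u_{x+z_1}\otimes\dots\otimes u_{x+z_n}\Big|^2\le C\,\frac{r_n}{N^{n-1}}\sum_x|a_x|^2 .$$
*Moreover, $r_n/N^{n-1}\le\delta^{n-1}$, $\ r_4=Q(K)$, and $r_6\le M^2Q(K)$.*

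*Proof.* The Fourier coordinate indexed by $(k_1,\dots,k_n)\in K^n$ has squared norm at most $CN^{1-n}|\tilde a_{k_1+\dots+k_n}|^2$. Sum over $K^n$ and use Parseval's identity.

Choosing $n-1$ summands determines the last, so $r_n\le M^{n-1}$. Cauchy–Schwarz and $K=-K$ show that fourfold representations are most numerous at zero. Fixing two summands gives the bound on $r_6$. ∎

For $j=3,5$, define
$$T_{j+1}=\sum_{\mathbf z\in\Lambda^j}\sum_x\tau_x^{\mathbf z}\,u_x\otimes u_{x+z_1}\otimes\dots\otimes u_{x+z_j}.$$
Apply Lemma 12 to the derivatives of $\tau_x^{\mathbf z}$, and sum over $\mathbf z$ using (7). This gives
$$\|T_6\|_{5,2}\le C\eta. \tag{11}$$
Also, (2) and Lemma 11 give $|\kappa|\le C\sqrt{Q(K)}/N$.

For a vector field $w$ on $V$, put
$$\mathcal S_t(w)=\mathbb E[Y_t\cdot w(Y_t)-\operatorname{div}w(Y_t)].$$
Apply (8) and (9) to $F=u_x\cdot w(Y_t)$ and sum over $x$. Gaussian integration by parts handles the term containing $\zeta$. We find
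$$\mathcal S_t(w)=\alpha^4\,\mathbb E\langle T_4,D^3w\rangle=\frac{\alpha^4}6\,\mathbb E\langle\kappa,D^3w\rangle+\alpha^6\,\mathbb E\langle T_6,D^5w\rangle, \tag{12}$$
where derivatives are evaluated at $Y_t$. It remains to move the three derivatives off $w$ in the leading term.

**Lemma 13.** *For symmetric $A\in V^{\otimes3}$ and $f\in C_c^\infty(V)$,*
$$\big|\mathbb E\langle A,D^3f(Y_t)\rangle-\mathbb E[(A:H_3(Y_t))f(Y_t)]\big|\le C\delta|A|\,\|f(Y_t)\|_2 .$$

*Proof.* Put $A_j=A:H_j$. For $j=0,1,2$, define a vector field $w_j$ by $e\cdot w_j=\langle A_j(e,\cdot),D^{2-j}f\rangle$ for $e\in V$. The Hermite recursion gives
$$y\cdot w_j-\operatorname{div}w_j=\langle A_{j+1},D^{2-j}f\rangle-\langle A_j,D^{3-j}f\rangle .$$
These terms telescope, so it suffices to bound each $\mathcal S_t(w_j)$.

Use the first identity in (12). Fix $\mathbf z$ and expand $D^3w_j$ by the Leibniz rule. Suppose that $i\le j$ derivatives fall on $A_j$. Up to a bounded factor and a permutation of the shifts, the resulting term is $\mathbb E\langle T,D^{5-i-j}f\rangle$, where
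$$T=\sum_xa_x\otimes u_{x+z_{i+1}}\otimes\dots\otimes u_{x+z_3},$$
$$a_x=\tau_x^{\mathbf z}\,A(u_x,u_{x+z_1},\dots,u_{x+z_i},\cdot):H_{j-i}(Y_t).$$
Hölder's inequality and Lemma 8 give
$$\|a_x\|_{5,2}\le C\|\tau_0^{\mathbf z}\|_{5,4}\,\delta^{i/2}\,|A(u_x,\cdot)| .$$
The tensor $T$ has $3-i\ge1$ further factors $u$. Lemma 12 therefore gives
$$\|T\|_{5,2}^2\le C\delta^{2-i}\,\delta^i\,\|\tau_0^{\mathbf z}\|_{5,4}^2\sum_x|A(u_x,\cdot)|^2\le C\delta^2\|\tau_0^{\mathbf z}\|_{5,4}^2|A|^2 .$$
Apply Lemma 9 and sum over $\mathbf z$ using (7). ∎

*Proof of Theorem 1.* Let $\nu_t$ be the law of $Y_t$. It has a smooth positive density. Put
$$v_t=\nabla\log\frac{d\nu_t}{d\gamma},\qquad b_t=\frac{\alpha^4}6\,\kappa:H_3 .$$
For compactly supported $w$, integration by parts gives $\mathcal S_t(w)=\mathbb E[v_t\cdot w]$.

In (12), bound the last term by Lemma 9 and (11). Apply Lemma 13 to each component of $w$ in the leading term, and sum by Cauchy–Schwarz. Since $\delta|\kappa|\le C\eta$, we obtain
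$$|\mathbb E[(v_t-b_t)\cdot w]|\le C\alpha^4\eta\,\|w\|_{L^2(\nu_t)} .$$
By duality,
$$\|v_t-b_t\|_{L^2(\nu_t)}\le C\alpha^4\eta. \tag{13}$$
At $t=0$ this is (a).

Lemma 8 gives $\|b_t\|_{L^2(\nu_t)}\le C\alpha^4|\kappa|$. In particular $v_t\in L^2(\nu_t)$, so the identity $\mathcal S_t(w)=\mathbb E[v_t\cdot w]$ extends to polynomials by a cutoff. Since $D^3b_t=\alpha^4\kappa$, equation (12) gives
$$\mathbb E[v_t\cdot b_t]=\alpha^8|\kappa|^2/6 .$$
The relative Fisher information $I_t=\mathbb E|v_t|^2$ therefore satisfies
$$\big|I_t-\alpha^8|\kappa|^2/6\big|=|\mathbb E[v_t\cdot(v_t-b_t)]|\le C\alpha^8\eta(|\kappa|+\eta).$$
If $\kappa\ne0$, Cauchy–Schwarz also gives
$$I_t\ge\frac{(\mathbb E[v_t\cdot b_t])^2}{\mathbb E|b_t|^2}\ge c\,\alpha^8|\kappa|^2 .$$

De Bruijn's identity [16] states that $\mathcal D(K)=\int_0^\infty I_t\,dt$. Since $\int_0^\infty\alpha^8dt=1/8$, we obtain (b) and the lower bound in (c). The upper bound follows from (b) and $|\kappa|+\eta\le C\sqrt{Q(K)}/N$.

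Finally, Lemma 11 bounds $g$ and provides $\rho$ such that $|\Gamma|\ge|g|/2$ whenever all four momenta lie in $B$. Equation (2) gives (d). ∎

## Appendix D: Proofs of the remaining results

*Proof of Theorem 2.* Put $F=\kappa:H_4/24$ and $s^2=|\kappa|^2/24$. Under $\gamma$, the variable $F$ has mean $0$ and variance $s^2$. Under $\nu$ it has mean $s^2$, and its variance is at most $Cs^2$ by (1) and Lemma 8. Chebyshev's inequality for the event $\{F>s^2/2\}$ proves the first claim.

Now suppose $\eta\to0$. Then $\delta\to0$, because $\eta^2\ge N\delta^6$. Pass to a subsequence along which $s$ converges in $[0,\infty]$. If the limit is $0$, use Theorem 1(b) and Pinsker's inequality. If it is $\infty$, use Theorem 1(c) and the first claim. Otherwise, denote the limit again by $s$.

Write
$$\kappa=\sum_{\mathbf z}U(0,\mathbf z)\sum_xu_x\otimes u_{x+z_1}\otimes u_{x+z_2}\otimes u_{x+z_3},$$
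and view it as an operator $V^{\otimes r}\to V^{\otimes(4-r)}$ for $r=1,2,3$. By Lemma 12 and (10), its operator norm is at most $C\delta^{(r-1)/2}\delta^{(3-r)/2}=C\delta$. Hence the contractions satisfy $|\kappa\otimes_r\kappa|\le C\delta|\kappa|\to0$. The Nualart–Peccati theorem [17] says that a sequence in a fixed Gaussian chaos, with convergent variance and vanishing contractions, is asymptotically normal. Thus $F\Rightarrow\mathcal N(0,s^2)$ under $\gamma$.

Let $\ell=\log(d\nu/d\gamma)$. Theorem 1(a) and (1) give $\operatorname{Var}_\nu(\ell-F)\to0$, while Theorem 1(b) gives $\mathbb E_\nu\ell\to s^2/2$. Therefore $\ell-F+s^2/2\to0$ in $L^2(\nu)$.

For continuous compactly supported $f\ge0$ and any $\varepsilon>0$, it follows that
$$\mathbb E_\nu f(F)\le e^\varepsilon\,\mathbb E_\gamma[f(F)e^{F-s^2/2}]+o(1).$$
The laws of $F$ under $\nu$ are tight. Each weak limit is dominated by the probability measure $\mathcal N(s^2,s^2)$, and so equals it. Consequently $\ell\Rightarrow\mathcal N(s^2/2,s^2)$ under $\nu$, and
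$$\mathrm{TV}(K)=\mathbb E_\nu(1-e^{-\ell})_+\to2\Phi(s/2)-1 .$$
Since $\mathcal D(K)\to s^2/2$, the theorem follows. ∎

*Proof of Corollary 3.* For $K\subset B$, both $\mathcal D(K)$ and $|\kappa|^2$ are comparable to $Q(K)/N^2$. If this ratio is bounded, then $N\delta^4$ is bounded and $\eta\to0$. Theorem 2, applied along subsequences, gives both equivalences.

Part (i) follows from $Q(K)\le M^3$ and Pinsker's inequality. The first statement in (iii) follows from $Q(K\cap B)\ge|K\cap B|^4/N$, Theorem 1(d) and Theorem 2.

For a band with $4r<L$, put $n=2r+1$. Direct counting gives $Q(K)=((2n^3+n)/3)^d$. Lemma 11 gives $\Gamma=g+O(\delta^{2/d})$, so Theorem 1(b) yields the formula in (ii). If $M\gg N^{2/3}$, then $|\kappa|\to\infty$ by Theorem 1(d), and $\mathrm{TV}(K)\to1$.

For random sets, the zero-sum quadruples involving exactly four, three, two and one classes number $O(N^3)$, $O(N^2)$, $O(N^2)$ and $O(N)$, respectively. Hence
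$$\mathbb EQ(K)\le C(p^4N^3+p^2N^2+pN),$$
which is $o(N^2)$ when $pN\ll N^{3/4}$. Markov's inequality completes (ii). If $pN\gg N^{3/4}$, then $|K\cap B|\ge cpN$ with probability tending to one, which completes (iii). ∎

*Proof of Corollary 4.* A single class has $Q\le8$, so Theorem 1(c) gives the first claim. The best independent model is the product of the true marginals. Its divergence is
$$\mathcal D(K)-\sum_{\{k,-k\}\subset K}\mathcal D(\{k,-k\}).$$
For the whole field, $Q(K)=N^3$ and $Q(B)\ge|B|^4/N\ge cN^3$. Apply Theorem 1(c) and (d). ∎

*Proof of Proposition 5.* Put $\kappa_0=g\sum_x(\Pi\mathbf 1_x)^{\otimes4}$. Then $dq/d\gamma\propto\exp(\kappa_0:H_4/24)$. In Fourier coordinates, $\kappa_0$ is $\kappa$ with $\Gamma$ replaced by $g$. Lemma 11 gives
$$|\kappa-\kappa_0|^2\le C\delta^{4/d}Q(K)/N^2 .$$
Because $g<0$, the Hessian of $-\log q$ is at least $(1-|g|\delta/2)I_V\ge I_V/2$ for small $\delta$. The Bakry–Émery inequality [16], Theorem 1(a) and Lemma 8 give
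$$D_{\rm KL}(\nu\|q)\le\mathbb E_\nu\Big|\nabla\log\frac{d\nu}{d\gamma}-\frac16\kappa_0:H_3\Big|^2\le C(\eta^2+|\kappa-\kappa_0|^2).$$
Now use $Q(K)\le M^3$. ∎

*Proof of Proposition 6.* The cumulant expansion gives
$$\Sigma_{kl}=P(k)P(l)\big[\mathbf 1_{k=l}+\mathbf 1_{k=-l}+\Gamma(k,-k,l,-l)/N\big].$$
By Lemmas 7 and 11, the squared diagonal entries sum to order $N$. The squared off-diagonal entries sum to order one, with the lower bound coming from $k,l\in B$. Hence $\mathcal C\asymp N^{-1/2}$.

Put $\bar E_k=E_k-P(k)$. The variance formula for a sample covariance is
$$\operatorname{Var}\hat\Sigma_{kl}=\frac{\operatorname{Var}(\bar E_k\bar E_l)}n+\frac{\Sigma_{kk}\Sigma_{ll}+\Sigma_{kl}^2}{n(n-1)} .$$
By (1), all moments of the modes are bounded. By Theorem 1(c), any two classes are within $O(1/N)$ of independent Gaussians in total variation. Thus $\operatorname{Var}(\bar E_k\bar E_l)\asymp1$ uniformly for $k\neq l$ and large $N$.

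The expected squared off-diagonal norm of $\hat\Sigma$ is therefore of order $1+N^2/n$, and the expected squared diagonal norm is of order $N$. Taking the ratio proves the claim. ∎
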